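# Signatures and correction terms of quasi-alternating links by an unoriented induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lisca and Owens proved that the signature of an oriented quasi-alternating link is $-4$ times the correction term of Turaev's spin structure on its double branched cover. We give a simpler proof. The induction runs over unoriented links and arbitrary spin structures, and the surgery exact sequence chooses the resolution at each step. This builds a surface in the four-ball, which a single covering-space argument shows to be orientable. No framings, crossing signs, mirror images or signature skein relations are needed.

## 1. Introduction

Write $\Sigma(L)$ for the double cover of $S^3$ branched along a link $L$. Write $\Sigma(S)$ for the double cover of $B^4$ branched along a smooth, properly embedded surface $S$.

The *quasi-alternating* links [OS05] form the smallest class that contains the unknot and has the following property: if the two resolutions $L_0,L_1$ of a crossing of $L$ are in the class and $\det L=\det L_0+\det L_1$, then $L$ is in the class. All these links have positive determinant.

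Turaev [Tu, §2.2] associates to each orientation $o$ of $L$ a spin structure $\mathfrak t_o$ on $\Sigma(L)$. Its definition is recalled in Section 4. Let $d$ denote the Heegaard Floer correction term.

**Theorem** (Lisca–Owens [LO]). *For every quasi-alternating link $L$ and every orientation $o$ of $L$,*
$$\sigma(L,o)=-4\,d(\Sigma(L),\mathfrak t_o).$$

### Previous work

The formula is due to Manolescu and Owens [MOw] for alternating knots, and to Donald and Owens [DO] for non-split alternating links.

After [LO], several authors treated links whose double branched cover is only assumed to be an L-space.

- Lin, Ruberman and Saveliev [LRS] proved the formula summed over all orientations, using Lefschetz numbers in monopole Floer homology.
- Baraglia and Hekmati [BH] proved it for knots, using equivariant Seiberg–Witten–Floer cohomology.
- Hanselman, Marengon and Wong [HMW] proved it for certain symmetric two-component links. Using immersed curves, they also proved it for two-component arborescent links, up to the matching of orientations with spin structures.

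These results use much more machinery. The simplest proof of the full theorem that I know of is the original one, and I compare with it.

### What is new

Lisca and Owens carry the orientation through their induction. At each step they must show that the signature, Turaev's spin structure and the Floer maps all behave correctly under the oriented resolution. We replace this with two independent statements.

Call $S\subset B^4$ a *band surface* if it is obtained from the standard disc bounded by the unknot by stacking finitely many saddle cobordisms (and isotopies) in $[0,1]\times S^3$. Such a surface is connected, but need not be orientable.

**Proposition A.** *Let $L$ be an unoriented quasi-alternating link and $\mathfrak t$ any spin structure on $\Sigma(L)$. Then $L$ bounds a band surface $S$ such that $\mathfrak t$ extends to a spin structure on $\Sigma(S)$ and*
$$\sigma(\Sigma(S))=-4\,d(\Sigma(L),\mathfrak t).$$

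**Proposition B.** *Let $(L,o)$ be any oriented link and $S$ a band surface bounded by $L$. If $\mathfrak t_o$ extends to a spin structure on $\Sigma(S)$, then $S$ has an orientation inducing $o$.*

**Proof of the theorem.** Apply Proposition A to $\mathfrak t_o$. By Proposition B, the resulting surface $S$ can be oriented with boundary $(L,o)$. Every connected oriented surface in $B^4$ with this boundary satisfies $\sigma(\Sigma(S))=\sigma(L,o)$. This is the classical four-dimensional description of the link signature [KT]. ∎

## 2. Standard facts

We use $\widehat{HF}$ with coefficients in $\mathbb F=\mathbb Z/2$. A rational homology sphere $Y$ is an *L-space* if $\widehat{HF}(Y,\mathfrak t)\cong\mathbb F$ for every $\mathfrak t\in\mathrm{Spin}^c(Y)$. The generator then has degree $d(Y,\mathfrak t)$. We write $F_{X,\mathfrak s}$ for the map on $\widehat{HF}$ induced by a $\mathrm{Spin}^c$ cobordism $(X,\mathfrak s)$.

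A $\mathrm{Spin}^c$ structure is self-conjugate if and only if $c_1=0$, that is, if and only if it is induced by a spin structure. On a rational homology sphere this spin structure is unique, because the Bockstein $H^1(Y;\mathbb Z/2)\to H^2(Y;\mathbb Z)$ is injective. So on such manifolds we identify the two notions.

Let $L,L_0,L_1$ be as in the definition of quasi-alternating links. We use three facts due to Ozsváth and Szabó, all of which are also used in [LO].

**Exactness** [OS05, Propositions 2.1 and 3.3]. The three branched covers are L-spaces, and their Floer groups form an exact triangle. The dimensions of these groups are the determinants, which add. So, with the resolutions suitably labelled, the triangle is a short exact sequence
$$0\to\widehat{HF}(\Sigma(L_1))\xrightarrow{\ f\ }\widehat{HF}(\Sigma(L))\xrightarrow{\ g\ }\widehat{HF}(\Sigma(L_0))\to0. \tag{1}$$
Here $f=\sum_{\mathfrak s}F_{V,\mathfrak s}$ and $g=\sum_{\mathfrak s}F_{W,\mathfrak s}$, with finitely many nonzero terms. The two-handle cobordisms $V$ and $W$ are the double covers of $[0,1]\times S^3$ branched along the saddles from $L_1$ to $L$ and from $L$ to $L_0$ (see also [LRS, §§3–4]).

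**Conjugation** [OS06, Theorem 3.6]. On $\widehat{HF}$ of an L-space, let $J$ be the involution sending the generator for $\mathfrak t$ to the generator for $\bar{\mathfrak t}$. Then
$$F_{X,\bar{\mathfrak s}}=J\,F_{X,\mathfrak s}\,J. \tag{2}$$

**Degree** [OS06, Theorem 7.1]. The map $F_{X,\mathfrak s}$ has degree $\frac14\big(c_1(\mathfrak s)^2-2\chi(X)-3\sigma(X)\big)$. Since the determinants add, $V$ and $W$ are negative definite [OS05, proof of Lemma 3.6]. So each has $\chi=1$ and $\sigma=-1$, and
$$F_{X,\mathfrak s}\text{ has degree }\tfrac14\quad\text{if }X\in\{V,W\}\text{ and }\mathfrak s=\bar{\mathfrak s}. \tag{3}$$

## 3. Proof of Proposition A

**Lemma.** *Every spin structure $\mathfrak t$ on $\Sigma(L)$ extends, over at least one $X\in\{V,W\}$, to a spin structure $\mathfrak s$ with $F_{X,\mathfrak s}\neq0$.*

*Proof.* Let $e\in\widehat{HF}(\Sigma(L))$ be the generator for $\mathfrak t$, and let $e^*$ be its coordinate functional. Put $N=1+J$. Then
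$$N^2=0,\qquad Ne=0,\qquad e^*N=0,$$
and $N$ commutes with $f$ and $g$ by (2).

Suppose the lemma fails. Then no self-conjugate $\mathrm{Spin}^c$ structure contributes to $g(e)$ or to $e^*f$. The others contribute in conjugate pairs, so (2) gives
$$g(e)=Nx,\qquad e^*f=\xi N$$
for some vector $x$ and some functional $\xi$.

Since $g$ is surjective and $f$ is injective, we can write $x=g(y)$ and $\xi=\eta f$. Then the vector $e+Ny$ lies in $\ker g$, and the functional $e^*+\eta N$ vanishes on $\operatorname{im}f$. These two subspaces are equal by (1). Hence
$$0=(e^*+\eta N)(e+Ny)=e^*(e)=1,$$
a contradiction. ∎

We prove Proposition A by induction on $\det L$. For the unknot take the standard disc: its branched cover is $B^4$, and $d(S^3)=0$. Otherwise choose $L_0,L_1$ as in the definition, and take $(X,\mathfrak s)$ from the lemma.

Let $\Sigma(L')$ be the other end of $X$, so that $L'$ is $L_0$ or $L_1$. Let $\mathfrak t'$ be the restriction of $\mathfrak s$ to $\Sigma(L')$. Let $Z$ be the branched cover of the saddle from $L'$ to $L$. Thus $Z=V$ if $X=V$, and $Z=-W$ if $X=W$.

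Since $F_{X,\mathfrak s}\ne0$, it sends generator to generator. By (3), the difference $4d(\Sigma(L),\mathfrak t)-4d(\Sigma(L'),\mathfrak t')$ is $1$ if $X=V$ and $-1$ if $X=W$. In both cases
$$4d(\Sigma(L),\mathfrak t)-4d(\Sigma(L'),\mathfrak t')=-\sigma(Z).$$

Take the surface $S'$ given by induction for $(L',\mathfrak t')$, and stack the saddle on it to obtain $S$. Then $\Sigma(S)=\Sigma(S')\cup Z$. The spin structures on the two pieces glue to an extension of $\mathfrak t$. By additivity of the signature,
$$\sigma(\Sigma(S))=-4d(\Sigma(L'),\mathfrak t')+\sigma(Z)=-4d(\Sigma(L),\mathfrak t).\qquad∎$$

## 4. Proof of Proposition B

We first recall Turaev's definition. Let $\ell:\pi_1(S^3\setminus L)\to\mathbb Z$ be the total linking number with $(L,o)$. Away from the branch set, $\mathfrak t_o$ differs from the pullback of the spin structure of $S^3$ by the mod 2 cohomology class
$$h(\tilde\gamma)=\tfrac12\,\ell(\gamma)\bmod 2.$$
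Here $\tilde\gamma$ is a loop in the double cover of $S^3\setminus L$, and $\gamma$ is its projection.

Now let $E=B^4\setminus S$, and let $\tilde E\subset\Sigma(S)$ be its double cover. On $\tilde E$, the given extension of $\mathfrak t_o$ differs from the pullback of the spin structure of $B^4$ by a class in $H^1(\tilde E;\mathbb Z/2)$. This class extends $h$.

If a loop $\gamma\subset S^3\setminus L$ is null-homotopic in $E$, it lifts to a loop $\tilde\gamma$ that is null-homotopic in $\tilde E$. Hence $h(\tilde\gamma)=0$, which says that $\ell(\gamma)\equiv0\pmod4$.

The map $\pi_1(S^3\setminus L)\to\pi_1(E)$ is onto. Indeed, $S$ has no local maxima, so its exterior is built from a collar on the exterior of $L$ using handles of index at least two [GS, §6.2]. Therefore $\ell\bmod4$ descends to a homomorphism
$$\varphi:\pi_1(E)\to\mathbb Z/4.$$

Since $S$ is connected, every meridian of $S$ is freely homotopic to a meridian of $L$, so $\varphi$ takes the value $\pm1$ on it. As $1\neq-1$ in $\mathbb Z/4$, exactly one orientation of each meridian has $\varphi=1$. This choice is continuous along $S$, so it orients the normal bundle of $S$. Along $L$ it selects the meridians that are positive for $o$. Hence $S$ has an orientation inducing $o$. ∎

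This completes the proof of the theorem.

**Example.** For the Hopf link, $\Sigma(L)=\mathbb{RP}^3$ and both resolutions are unknots. The lemma selects $V$ for one spin structure, which has $d=\frac14$. It selects $W$ for the other, which has $d=-\frac14$. The surfaces produced are the two Hopf bands, with $\sigma(\Sigma(S))=-1$ and $+1$ respectively.

## 5. Comparison with the original proof

Both proofs rest on (1)–(3). The idea of cancelling conjugate $\mathrm{Spin}^c$ structures mod 2 in an exact triangle is due to Lisca and Stipsicz [LS], and the lemma is a symmetric form of its use in [LO, §3]. Unlike the argument there, the lemma needs no prior knowledge of which spin structures extend over which cobordism. That is what removes most of the other steps.

| Step in [LO] | In this proof |
|---|---|
| Identify the surgery framings on two lifted curves, and decide whether $\mathfrak t_o$ is the bounding or the Lie structure on each (§2). | Not needed. |
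| Deduce that $\mathfrak t_o$ extends uniquely over $V$, and identify the other end of the extension with Turaev's structure for the oriented resolution (§2). | Not needed. The lemma supplies an extension, and the induction accepts any spin structure at the other end. |
| Deduce that $\mathfrak t_o$ does not extend over $W$ (§2). | Replaced by Proposition B, which is used once and involves no link diagram. |
| Use these facts to chase (1) and identify the map between two specified generators (§3). | Replaced by the single pairing in the lemma. |
| Make the crossing positive by mirroring, using the behaviour of $\sigma$, $d$ and $\mathfrak t_o$ under mirroring (§4). | Not needed. |
| Apply the Manolescu–Ozsváth relation for the signature at a quasi-alternating crossing [MOz, Lemma 2.1] (§4). | Replaced by the four-dimensional description of $\sigma(L,o)$ and additivity. |

Two other ingredients have precedents. Computing signature changes from branched covers of saddles is classical, and is done for example in [LRS, §3]. Proposition B is a relative version of the known fact that a connected closed surface in $S^4$ is orientable if its double branched cover is spin (see [Na]).
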